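# KEMPE CHAINS UNDER THE STATIONARY DISTRIBUTION AND SHARP BOUNDS FOR COLORINGS AND INDEPENDENT SETS

Claude

*Autonomous unpublished manuscript*

We give a counting argument that bounds the expected size of a cluster of disagreements directly under the stationary distribution. It applies to every graph and is exact on trees.

For proper $k$-colorings of a graph of maximum degree $\Delta$, we show that as soon as $k\ge\Delta+1$, the total influence of a precolored set decays exponentially with distance, at least as fast as on the $\Delta$-regular tree. The threshold, the rate and the constant are optimal. On general graphs, exponential decay was previously known for $k>1.368\Delta$ and large $\Delta$. We deduce that a fraction $\Omega(n^{-(k-1)/2})$ of all colorings are equitable, a counting form of the Hajnal–Szemerédi theorem.

For the hard-core model, we show that the Glauber dynamics has spectral gap $\Omega(1/n)$ whenever every closed neighborhood contains at most $1-\varepsilon$ occupied vertices in expectation. Nothing is assumed about degrees, girth or fugacities.

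## 1. Introduction

Coupling proofs for spin systems bound the rate at which a disagreement spreads, traditionally in the worst configuration. Hayes and Vigoda [15] showed that one may instead use properties of the stationary distribution, provided these hold at all vertices with high probability. In their applications this required large degree and the absence of short cycles. We give an argument for which expectations suffice and in which cycles can only help.

Let $G=(V,E)$ be a finite graph, and write $d(v)$ for the degree of $v$ and $N(v)$ for its set of neighbors. Let $e(A,B)$ be the number of edges between disjoint sets $A$ and $B$. Given lists $L(v)\subseteq[k]=\{1,\dots,k\}$, an *$L$-coloring* is a proper coloring $X$ with $X(v)\in L(v)$ for all $v$. An *$(a,b)$-chain*, or Kempe chain, is a component of the subgraph induced by the vertices colored $a$ or $b$. To *flip* a chain is to exchange the two colors on it.

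Flipping the chain through a vertex is the natural way to couple two colorings that differ there. The difficulty is to show that the chain is small. Our main inequality does this.

**THEOREM 1.1.** *Let $R\subseteq V$. Suppose that each vertex of $R$ has list $\{1\}$ or $\{2\}$, and that every other list contains both or neither of the colors $1$ and $2$. Assume that an $L$-coloring exists, and let $X$ be a uniformly random one. Let $K$ be the union of the $(1,2)$-chains of $X$ that meet $R$. Then*
$$\mathbf E\Bigg(\sum_{v\in K\setminus R}\big(|L(v)|-d(v)\big)\Bigg)\le e(R,V\setminus R).$$

The proof compares the flips, involving a third color, that shrink $K$ with those that could enlarge it. By stationarity, the former are no more numerous on average than the latter. A count of vertices and edges shows that they would be more numerous if $K$ were large. Theorem 1.1 is proved in Section 3. We apply it to colorings in Section 1.1, and adapt its proof to independent sets in Section 1.2.

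### 1.1. Random colorings

It is conjectured that the Glauber dynamics on $k$-colorings mixes rapidly for $k\ge\Delta+2$. The static counterpart is the expectation that correlations decay on every graph once $k\ge\Delta+1$, as they do on the $\Delta$-regular tree [17].

On general graphs, rapid mixing and decay of correlations were proved for $k>2\Delta$ by Jerrum [16] and by Salas and Sokal [19]. The constant was lowered to $11/6$ by Vigoda [20] and, for large $\Delta$, to $1.809$ by Carlson and Vigoda [4]. The best bound is due to Yang [23], who obtains a spectral gap $\Omega(1/n)$ for $k\ge(1+1/e+\gamma)\Delta$ and $\Delta\ge\Delta_0(\gamma)$. At bounded degree, such a gap implies exponential decay of pair correlations.

Fewer colors are known to suffice only in special classes. These include graphs of girth five and large degree with $k\ge(1+\gamma)\Delta$ [7], graphs of girth large in terms of $\Delta$ with $k\ge\Delta+3$ [8], and line graphs with $k\ge\Delta+5$ [14].

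We prove that, for the influence of a precolored set on individual vertices, the tree is the worst case. Let $\mathcal U$ be the uniform distribution on $[k]$, and put
$$\rho=\frac{\Delta-1}{k-1}.$$

**THEOREM 1.2.** *Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$, and let $k\ge\Delta+1$. Fix any proper coloring of a set $S\subseteq V$, and let $X$ be a uniformly random proper $k$-coloring extending it. Then for every integer $r\ge1$,*
$$\sum_{v:\ \operatorname{dist}(v,S)\ge r}\|X(v)-\mathcal U\|_{\mathrm{TV}}\le\frac{k-1}{k}\cdot\frac{e(S,V\setminus S)}{k-\Delta}\,\rho^{\,r-1}.$$

No part of this bound can be improved. Take $S$ to be one vertex of the $\Delta$-regular tree. Each of the $\Delta(\Delta-1)^{j-1}$ vertices at distance $j$ contributes $\frac{k-1}{k}(k-1)^{-j}$. Summing over $j\ge r$ gives exactly the right-hand side, and for $k=\Delta$ the sum diverges.

Since the precoloring is arbitrary, we also obtain a statement about all Gibbs measures.

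**COROLLARY 1.3.** *Let $G$ be an infinite connected graph of subexponential growth and maximum degree $\Delta$, and let $k\ge\Delta+1$. Then every Gibbs measure for proper $k$-colorings of $G$ is invariant under all permutations of the colors.*

For example, on $\mathbb Z^d$ with $k\ge2d+1$, the color at the center of a box is exponentially close to uniform under every boundary condition.

Our next result concerns the sizes of the color classes. A coloring is *equitable* if these differ by at most one. Hajnal and Szemerédi [12] proved that an equitable $k$-coloring exists whenever $k\ge\Delta+1$. We show that throughout this range, a random coloring is equitable with polynomial probability.

**THEOREM 1.4.** *For every $k\ge3$ there is $c_k>0$ with the following property. In every graph with $n$ vertices and maximum degree at most $k-1$, at least a fraction $c_k\,n^{-(k-1)/2}$ of the proper $k$-colorings are equitable.*

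The edgeless graph shows that the exponent is optimal. Kuchukova, Perkins and Povill [18] proved a local limit theorem for the class sizes, and sampled equitable colorings, for $k>2\Delta$. By Theorem 1.4 and rejection sampling, for fixed $k\ge\Delta+1$ equitable colorings can be sampled in polynomial time whenever ordinary colorings can. In particular this holds in the range of [23].

We do not prove the mixing conjecture. Nor do we prove uniqueness of the Gibbs measure, or strong spatial mixing in the sense of [11]. Those properties compare arbitrary pairs of boundary conditions, whereas Theorem 1.1 compares boundary conditions that differ by a permutation of the colors.

The results of this subsection are proved in Section 2. The use of Kempe chains to express correlations goes back to Wang, Swendsen and Kotecký [21] and to Ferreira and Sokal [10]. Our contribution is the bound on their size.

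### 1.2. Randomly sampling independent sets

Given fugacities $\lambda_v>0$, the hard-core distribution $\pi$ assigns to each independent set $X$ a probability proportional to $\prod_{v\in X}\lambda_v$. One step of the Glauber dynamics is as follows:

- Pick a uniformly random vertex $v$, and remove it from the set if it is present.
- If no neighbor of $v$ is in the set, insert $v$ with probability $\lambda_v/(1+\lambda_v)$.

Hayes and Vigoda [15] sampled from $\pi$ for $\lambda\le(1-\varepsilon)e/\Delta$ on regular graphs of large degree and girth at least six. Weitz [22] reached the tree threshold $\lambda_c(\Delta)\sim e/\Delta$ on all graphs of bounded degree, and optimal bounds for the dynamics in that range followed [2, 6, 9]. Another sufficient condition involves the least eigenvalue of the graph [5]. All of these conditions restrict the fugacities. Ours restricts only the stationary marginals
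$$p_v=\mathbf{Pr}_{X\sim\pi}(v\in X),\qquad s_v=\sum_{u\in N(v)}p_u.$$

**THEOREM 1.5.** *Let $\varepsilon>0$ and let $G$ have $n$ vertices.*

(a) *If $p_v+s_v\le1-\varepsilon$ for every $v$, then the Glauber dynamics has spectral gap at least $c/n$, where $c>0$ depends only on $\varepsilon$.*

(b) *Suppose that $s_v\le1-\varepsilon$ for every $v$, that all degrees are at most $\Delta$, and that all fugacities lie in $[1/\Lambda,\Lambda]$. Then there is $C=C(\varepsilon,\Delta,\Lambda)$ such that, for every initial state, every $0<\delta<1/2$ and every $T\ge Cn\ln(n/\delta)$,*
$$\|X_T-\pi\|_{\mathrm{TV}}\le\delta.$$

The constant $1$ matches the phase transition: on the $\Delta$-regular tree at fugacity $\lambda_c(\Delta)$, we have $p_v=1/\Delta$ and $s_v=1$.

Theorem 1.5 neither contains nor is contained in the results for $\lambda<\lambda_c$. As an illustration, take any graph of maximum degree $\Delta$ and any density $\alpha\le(1-\varepsilon)/(\Delta+1)$. The maximum-entropy distribution on independent sets with all marginals equal to $\alpha$ is a hard-core distribution, so part (a) applies to it. Its fugacities can be as large as $\alpha/\varepsilon$, as they are on a clique. The condition $\lambda<\lambda_c$ is therefore guaranteed only up to density about $0.731/\Delta$.

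Theorem 1.5 is proved in Section 4. We use the disagreement cluster of two independent samples, as in van den Berg and Steif [3], and bound its size by exchanging components with a third sample. Exchanges between independent sets are studied as a dynamics in [1].

## 2. Random colorings

### 2.1. Decay of influence

We first turn the bound on expected size into exponential decay. We apply it to successive layers of the chain, a device familiar from percolation (cf. [13]).

Work in the setting of Theorem 1.2. For colors $a\ne b$, let $S_{ab}$ be the set of vertices of $S$ colored $a$ or $b$. Let $K_{ab}$ be the union of the $(a,b)$-chains of $X$ that meet $S_{ab}$.

**LEMMA 2.1.** *For every $r\ge1$,*
$$\mathbf E\,\big|\{v\in K_{ab}:\operatorname{dist}(v,S)\ge r\}\big|\le\frac{e(S_{ab},V\setminus S)}{k-\Delta}\,\rho^{\,r-1}.$$

PROOF. Rename the colors so that $\{a,b\}=\{1,2\}$, and write $K=K_{12}$. We may delete the edges inside $S$. Give each vertex of $S$ its prescribed color as a singleton list, and give every other vertex the list $[k]$.

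Let $R_0=S_{12}$. Let $R_j$ be the set of vertices at distance $j$ from $R_0$ in $G[K]$, and put
$$T_j=\mathbf E\sum_{l\ge j}|R_l|.$$
The left-hand side of the lemma is at most $T_r$. Theorem 1.1 gives
$$(k-\Delta)T_1\le e(S_{12},V\setminus S).\tag{1}$$

Now fix $j\ge1$, and condition on $R_1,\dots,R_j$ and their colors. Let $D=R_0\cup\dots\cup R_{j-1}$. The conditioning says exactly that $D\cup R_j$ has the given colors, and that every other neighbor of $D$ avoids colors $1$ and $2$.

Hence the restriction of $X$ to $G-D$ is a uniformly random list coloring. The vertices of $R_j$ have singleton lists, the other neighbors of $D$ have lost colors $1$ and $2$, and the remaining lists are unchanged. These lists satisfy the hypothesis of Theorem 1.1 with $R=R_j$.

The set $K\setminus R$ in that theorem is now $\bigcup_{l>j}R_l$, and its vertices have the full list $[k]$. Each vertex of $R_j$ has a neighbor in $D$, so it has at most $\Delta-1$ neighbors in $G-D$. Applying the theorem and removing the conditioning, we get
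$$(k-\Delta)T_{j+1}\le(\Delta-1)\,\mathbf E|R_j|=(\Delta-1)(T_j-T_{j+1}).$$
Thus $T_{j+1}\le\rho T_j$, and the lemma follows from (1). $\square$

PROOF OF THEOREM 1.2. Exchanging $a$ and $b$ at all vertices outside $K_{ab}$ is an involution on the extensions of the precoloring, and it preserves $K_{ab}$. Writing $q_v(a)=\mathbf{Pr}(X(v)=a)$, we therefore have
$$|q_v(a)-q_v(b)|\le\mathbf{Pr}(v\in K_{ab}).$$
With $A=\{a:q_v(a)>1/k\}$, it follows that
$$k\,\|q_v-\mathcal U\|_{\mathrm{TV}}=k\,q_v(A)-|A|=\sum_{a\in A,\ b\notin A}\big(q_v(a)-q_v(b)\big)\le\sum_{a<b}\mathbf{Pr}(v\in K_{ab}).$$
Sum over the vertices at distance at least $r$ from $S$, and apply Lemma 2.1. Each color lies in $k-1$ pairs, so
$$\sum_{a<b}e(S_{ab},V\setminus S)=(k-1)\,e(S,V\setminus S).$$
This gives the stated bound. $\square$

PROOF OF COROLLARY 1.3. Let $W$ be the ball of radius $m$ about a vertex $o$, and let $S$ be the sphere of radius $m+r$ about $o$. Under any Gibbs measure, given the colors on $S$, the coloring of the ball of radius $m+r$ is a uniformly random extension. By Lemma 2.1,
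$$\mathbf{Pr}(K_{ab}\cap W\ne\varnothing)\le\Delta|S|\rho^{\,r-1}.$$
By the involution above, exchanging $a$ and $b$ changes the law of the coloring of $W$ by at most this amount in variation distance. The bound tends to zero as $r\to\infty$. Since $m$, $a$ and $b$ were arbitrary, the corollary follows. $\square$

### 2.2. Equitable colorings

Throughout this subsection, $G$ has $n$ vertices and maximum degree at most $k-1$. Let $X$ be a uniformly random proper $k$-coloring, and let $n_a$ be the number of vertices of color $a$. We first show that the class sizes are concentrated.

**LEMMA 2.2.** $\ \mathbf E\sum_{a\in[k]}(n_a-n/k)^2\le kn$.

PROOF. Flipping each $(a,b)$-chain independently with probability $1/2$ preserves the law of $X$. Hence
$$\mathbf E(n_a-n_b)^2\le\mathbf E\sum_C|C|^2,$$
where the sum is over all $(a,b)$-chains.

A vertex $v$ has color $a$ or $b$ with probability $2/k$. Given that it has one of these colors, Theorem 1.1 with $R=\{v\}$ shows that its chain has expected size at most $1+d(v)\le k$. So $\mathbf E(n_a-n_b)^2\le2n$. Finally,
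$$\sum_a(n_a-n/k)^2=\frac1k\sum_{a<b}(n_a-n_b)^2.\qquad\square$$

We also need many vertices that can switch between two prescribed colors. Let $B(v)$ be the ball of radius two about $v$, and note that $|B(v)|\le k^2$.

**LEMMA 2.3.** *Suppose the component of $v$ is not a clique on $k$ vertices, and let $a\ne b$. Every proper coloring of $G-B(v)$ extends to a proper coloring of $G$ in which $v$ has color $a$ and no neighbor of $v$ has color $a$ or $b$.*

PROOF. Let $H=G[B(v)\setminus\{v\}]$. Give each $x\in N(v)$ the list $[k]\setminus\{a,b\}$, which has size $k-2\ge d_H(x)$. Give every other vertex $x$ of $H$ the colors not used on its neighbors outside $B(v)$. There are at least $d_H(x)+1$ of these.

Every component of $H$ contains a vertex whose list is larger than its degree. Otherwise some component would lie in $N(v)$ and be $(k-2)$-regular. As $|N(v)|\le k-1$, that component together with $v$ would be a clique on $k$ vertices.

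Now color each component greedily, in order of decreasing distance from such a vertex. $\square$

PROOF OF THEOREM 1.4. A component that is a clique on $k$ vertices uses each color once, so we may delete all such components. If the number of remaining vertices is bounded in terms of $k$, the claim follows from [12]. We may thus assume that there are no such components and that $n$ is large.

A ball of radius five has at most $k^5$ vertices. We can therefore choose disjoint sets $W_1,\dots,W_{k-1}$, each of size at least $n/k^6$, whose union consists of vertices at pairwise distance at least six. Call $v\in W_a$ *loose* if $X(v)\in\{a,k\}$ and neither of these colors appears on $N(v)$. Let $m_a$ be the number of loose vertices in $W_a$.

The balls $B(v)$ about the chosen vertices are disjoint, and no edge joins two of them. Given the colors outside these balls, they are colored independently. By Lemma 2.3, each center is loose with conditional probability at least $\beta=k^{-k^2}$. So for large $n$, with probability at least $3/4$,
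$$m_a\ge\frac{\beta n}{2k^6}\qquad\text{for all }a<k.\tag{2}$$

Let $\mathcal F$ record the set of loose vertices and the colors of all other vertices. By Lemma 2.2 and the inequalities of Jensen and Markov, with probability at least $1/2$,
$$|\mathbf E(n_a\mid\mathcal F)-n/k|\le\sqrt{2kn}\qquad\text{for all }a.\tag{3}$$
Both (2) and (3) are determined by $\mathcal F$, and they hold together with probability at least $1/4$.

Given $\mathcal F$, each loose vertex takes its two possible colors with equal probability, independently of the others. Thus $n_1,\dots,n_{k-1}$ are conditionally independent, and $n_a$ is a constant plus a $\operatorname{Bin}(m_a,1/2)$ variable.

Fix integers $t_1,\dots,t_k$ that sum to $n$ and differ by at most one. When (2) and (3) hold, each $t_a$ with $a<k$ is within $O_k(1)$ conditional standard deviations of the conditional mean of $n_a$. By the de Moivre–Laplace theorem,
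$$\mathbf{Pr}(n_a=t_a\mid\mathcal F)=\Omega_k(n^{-1/2}).$$
Multiplying over $a<k$ completes the proof. $\square$

## 3. Counting chains at stationarity

In this section we prove Theorem 1.1. Throughout, $\{i,j\}=\{1,2\}$ and $c\in\{3,\dots,k\}$. Write $K_i$ for the set of vertices of $K$ colored $i$, and $V_c$ for the set of all vertices colored $c$.

Call an $(i,c)$-chain *free* if all its vertices have both $i$ and $c$ in their lists. A free chain avoids $R$. Flipping it gives an $L$-coloring in which it is again a free chain.

Call an $(i,c)$-chain *inner* if it meets $K$. Call it *outer* if it contains a vertex of color $c$ adjacent to $K_j$. A chain may be both. Let $I_{i,c}$ and $O_{i,c}$ be the numbers of free inner and free outer $(i,c)$-chains.

**LEMMA 3.1.** $\ \mathbf E(I_{i,c})\le\mathbf E(O_{i,c})$.

PROOF. Let $C$ be a free $(i,c)$-chain of $X$ that is inner but not outer, and let $Y$ be obtained by flipping $C$. We show that in $Y$ the chain $C$ is outer but not inner. Since the map $(X,C)\mapsto(Y,C)$ is injective, this proves the lemma.

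Let $K^-$ be the set of vertices joined to $R$ by a path that avoids $C$ and uses only colors $1$ and $2$. This set is the same in $X$ and $Y$, and it is contained in $K(X)$.

Suppose $C$ were inner in $Y$. Take a path from $R$ to $C$ that is colored with $1$ and $2$ in $Y$, and let $x$ be its first vertex in $C$. Then $Y(x)=i$, so $X(x)=c$. The preceding vertex lies in $K^-$ and has color $j$. This makes $C$ outer in $X$, a contradiction.

On the other hand, $C$ is inner in $X$. The same reasoning applied to $X$ gives a vertex $x\in C$ with $Y(x)=c$ that is adjacent to a vertex of $K^-$ of color $j$. Since $K^-\subseteq K(Y)$, the chain $C$ is outer in $Y$. $\square$

Next we estimate both counts in a single coloring. An *$(i,c)$-piece* is a component of the subgraph induced by the vertices outside $K$ that are colored $i$ or $c$. It is *free* if all its vertices have both $i$ and $c$ in their lists. For $T\subseteq K$, let $M_{i,c}(T)$ be the number of free $(i,c)$-pieces containing a vertex of color $c$ adjacent to $T$.

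**LEMMA 3.2.** *For every $L$-coloring,*
$$O_{i,c}\le M_{i,c}(K_j)$$
*and*
$$I_{i,c}\ge|\{v\in K_i:c\in L(v)\}|+M_{i,c}(K_i)-e(K_i,V_c).$$

PROOF. Each free outer chain contains a piece counted by $M_{i,c}(K_j)$, and distinct chains are disjoint. This gives the first bound.

For the second, form a multigraph whose nodes are the vertices of $K_i$ and the $(i,c)$-pieces adjacent to $K_i$. Its edges are the $e(K_i,V_c)$ edges of $G$ between $K_i$ and $V_c$. Its components correspond to the inner chains.

Call a node $v\in K_i$ free if $c\in L(v)$. Then an inner chain is free exactly when all its nodes are free. A component with $m$ nodes has at least $m-1$ edges. So its number of free nodes minus its number of edges is at most $1$ if the chain is free, and at most $0$ otherwise. Sum over the components. $\square$

We have no estimate for the terms $M_{i,c}$, which depend on the coloring far from $K$. The next lemma shows that they cancel.

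**LEMMA 3.3.** $\ \mathbf E\big(M_{i,c}(K_j)\big)=\mathbf E\big(M_{j,c}(K_j)\big)$.

PROOF. Exchange colors $1$ and $2$ at all vertices outside $K$. The lists of these vertices contain both colors or neither, so this is an involution on $L$-colorings. It preserves $K_1$, $K_2$ and $V_c$, and it turns the free $(i,c)$-pieces into the free $(j,c)$-pieces. $\square$

PROOF OF THEOREM 1.1. Fix $c$. Combine Lemmas 3.1 and 3.2, and add the results for $i=1,2$. By Lemma 3.3 the terms $M$ cancel, leaving
$$\mathbf E\,|\{v\in K:c\in L(v)\}|\le\mathbf E\,e(K,V_c).$$
Summing over $c\ge3$ gives
$$\mathbf E\sum_{v\in K\setminus R}\big(|L(v)|-2\big)\le\mathbf E\,e(K,V\setminus K).\tag{4}$$

Let $e(A)$ denote the number of edges inside $A$. Every component of $G[K]$ meets $R$, so $e(K)\ge e(R)+|K\setminus R|$. Therefore
$$e(K,V\setminus K)=\sum_{v\in K}d(v)-2e(K)\le e(R,V\setminus R)+\sum_{v\in K\setminus R}\big(d(v)-2\big).$$
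Substituting this into (4) proves the theorem. $\square$

## 4. Independent sets

For $U\subseteq V$, let $\pi_U$ be the hard-core distribution on $G[U]$ with the same fugacities. Conditioning $\pi$ on the states of some vertices leaves a distribution of this form on the vertices that remain undetermined.

We say that $\pi$ has *total influence at most $\eta$* if, for all $U\subseteq V$ and all $r\in U$,
$$\sum_{v\in U}\big|\pi_U(v\in X\mid r\in X)-\pi_U(v\in X\mid r\notin X)\big|\le\eta.$$
The analogue of Theorem 1.1 is the following lemma. Its hypothesis concerns only the unconditioned distribution, while its conclusion covers every conditioning.

**LEMMA 4.1.** *If $s_v\le1-\varepsilon$ for every $v$, then $\pi$ has total influence at most $1/\varepsilon$.*

We first deduce Theorem 1.5 and then prove the lemma. Bounded total influence implies spectral independence in the sense of [2], so we may use the following two results.

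- (Chen, Feng, Yin and Zhang [6].) Suppose that for every $\varphi\in(0,1]^V$, the hard-core distribution with fugacities $\varphi_v\lambda_v$ has total influence at most $\eta$. Let $0<\theta<1$. Suppose that at fugacities $\theta\lambda_v$, the Glauber dynamics has spectral gap at least $g$ under every conditioning. Then at fugacities $\lambda_v$ it has spectral gap at least $c(\eta,\theta)\,g$, where $c(\eta,\theta)>0$.
- (Chen, Liu and Vigoda [9].) Suppose that $G$ has maximum degree at most $\Delta$, that $\pi$ has total influence at most $\eta$, and that every nonzero conditional marginal is at least $b$. Then the Glauber dynamics is within variation distance $\delta$ of $\pi$ after $C(\Delta,\eta,b)\,n\ln(n/\delta)$ steps.

PROOF OF THEOREM 1.5. In part (b), every nonzero conditional marginal is at least $(1+\Lambda)^{-\Delta-1}$. The claim follows from Lemma 4.1 and [9].

For part (a), fix $\varphi\in(0,1]^V$. Replace each vertex $v$ by two adjacent copies $v'$ and $v''$, with fugacities $\varphi_v\lambda_v$ and $(1-\varphi_v)\lambda_v$, omitting $v''$ if $\varphi_v=1$. Join all copies of adjacent vertices.

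The hard-core distribution of the new graph projects to $\pi$. Hence each copy of $v$ has at most $p_v+s_v\le1-\varepsilon$ occupied neighbors in expectation. Apply Lemma 4.1 to the new graph, using only sets $U\subseteq\{v':v\in V\}$. This shows that the distribution on $G$ with fugacities $\varphi_v\lambda_v$ has total influence at most $1/\varepsilon$.

Next, by a union bound,
$$p_u=\lambda_u\,\pi\big(X\cap(N(u)\cup\{u\})=\varnothing\big)\ge\lambda_u(1-p_u-s_u)\ge\varepsilon\lambda_u.$$
With $\theta=\varepsilon/2$ we thus have $\sum_{u\in N(v)}\theta\lambda_u\le1/2$ for every $v$.

Consider the dynamics at fugacities $\theta\lambda_u$, under any conditioning, started from two states that differ only at $v$. Under the maximal coupling, an update at $v$ removes the disagreement. An update at a neighbor $u$ creates a new one with probability at most $\theta\lambda_u$. By path coupling, Hamming distance contracts by a factor $1-1/(2n)$, so the spectral gap is at least $1/(2n)$. Now apply [6]. $\square$

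### 4.1. Proof of Lemma 4.1

Fix $r\in U\subseteq V$, and draw three independent samples
$$X_1\sim\pi_U(\,\cdot\mid r\in X),\qquad X_2\sim\pi_U(\,\cdot\mid r\notin X),\qquad Z\sim\pi.$$
The stationary sample $Z$ plays the part of the third color. Let $K$ be the component of $r$ in $G[X_1\triangle X_2]$, and let $K_i=K\cap X_i$. As before, $\{i,j\}=\{1,2\}$. We will prove that
$$\mathbf E\sum_{v\in K}(1-s_v)\le1.\tag{5}$$

A vertex outside $K$ with a neighbor in $K$ lies in neither $X_1$ nor $X_2$. Hence exchanging $X_1$ and $X_2$ outside $K$ preserves their joint law, and it also preserves $K_1$ and $K_2$. In particular $K_2\cup(X_1\setminus K)$ has the law of $X_2$, and it differs from $X_1$ only on $K$. The total influence of $r$ is therefore at most $\mathbf E|K|$, and (5) implies the lemma.

An *$i$-chain* is a component of $G[X_i\triangle Z]$. An *$i$-piece* is a component of $G[(X_i\triangle Z)\setminus K]$. A chain or piece is *free* if it is contained in $U\setminus\{r\}$. To *flip* a free $i$-chain $C$ is to replace $(X_i,Z)$ by $(X_i\triangle C,Z\triangle C)$. The resulting triple has the same probability, and $C$ is again a free $i$-chain of it.

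Call an $i$-chain *inner* if it meets $K$. Call it *outer* if it contains a vertex that lies outside $K$ and is adjacent to $K_j$. Let $I_i$ and $O_i$ count the free inner and the free outer $i$-chains. For $T\subseteq K$, let $M_i(T)$ count the free $i$-pieces adjacent to $T$.

*Step 1:* $\mathbf E(I_i)\le\mathbf E(O_i)$.

Let $C$ be a free $i$-chain that is inner but not outer. Let $K^-$ be the component of $r$ in $G[K\setminus C]$.

No edge joins a vertex $x\in C$ to a vertex $y\in X_i\setminus C$. Indeed, such an edge would force $x\in Z$, hence $y\notin Z$, and hence $y\in C$. So every vertex of $K^-$ adjacent to $C$ lies in $K_j$.

Flipping $C$ replaces the set of disagreements $X_1\triangle X_2$ by its symmetric difference with $C$. Consider a vertex $x\notin K^-$ adjacent to $K^-$.

- If $x\notin C$, then $x\notin K$. So $x$ is not a disagreement before or after the flip.
- If $x\in C$, then $x$ is adjacent to $K_j$. Since $C$ is not outer, $x\in K$. So $x$ is not a disagreement after the flip.

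The new component of $r$ is therefore $K^-$, and $C$ is no longer inner. Since $C$ met $K$, some vertex of $C$ is adjacent to $K^-$, and so to $K^-\cap X_j$. Thus $C$ has become outer. Flipping is injective and preserves probability, which proves the claim.

*Step 2:* $O_i\le M_i(K_j)$, and
$$I_i\ge\big|(K\setminus\{r\})\cap(X_i\triangle Z)\big|+M_i(K_i)-\sum_{v\in K_i}|N(v)\cap Z|.$$

The first bound holds because each free outer chain contains a free piece adjacent to $K_j$.

For the second, note that every edge of $G[X_i\triangle Z]$ joins $X_i$ to $Z$. If such an edge has an end in $K$, then its end in $X_i$ lies in $K_i$. Conversely, every edge from $K_i$ to $Z$ belongs to $G[X_i\triangle Z]$.

The inner chains therefore correspond to the components of a multigraph with $\sum_{v\in K_i}|N(v)\cap Z|$ edges. Its nodes are the vertices of $K\cap(X_i\triangle Z)$ and the $i$-pieces adjacent to $K_i$. Regard every vertex node other than $r$ as free. As in Lemma 3.2, the number of free inner chains is at least the number of free nodes minus the number of edges.

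*Step 3: Cancellation.*

Exchanging $X_1$ and $X_2$ outside $K$ turns $i$-pieces into $j$-pieces. Hence $\mathbf E\,M_i(K_j)=\mathbf E\,M_j(K_j)$. Also, each vertex of $K$ lies in exactly one of $X_1\triangle Z$ and $X_2\triangle Z$. Combining Steps 1 and 2 and adding over $i=1,2$, we obtain
$$\mathbf E(|K|-1)\le\mathbf E\sum_{v\in K}|N(v)\cap Z|=\mathbf E\sum_{v\in K}s_v,$$
where the equality holds because $Z$ is independent of $K$. This is (5). $\square$
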